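\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\berger}{\mathbb{S}^3_\tau}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\conj}{\operatorname{Conj}}
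\newcommand{\swap}{\operatorname{Swap}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The Clifford torus in Berger spheres]{The Willmore Conjecture and All Bifurcation Parameters of the Clifford Torus in Berger Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Clifford torus minimizes the Willmore energy among closed orientable surfaces of positive genus in the Berger sphere with parameter $\tau$ if and only if $\tau\le 1$. We also show that, with no symmetry imposed, it bifurcates precisely at its degenerate parameters, and that some of the bifurcating Willmore tori have finite symmetry group. Finally, every non-round Berger sphere contains infinitely many non-congruent embedded Willmore tori that are not Hopf tori.
\end{abstract}

\maketitle

\section{Introduction}

The Willmore energy of a closed surface $\Sigma$ immersed in a Riemannian $3$--manifold is
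\[
\W(\Sigma)=\int_\Sigma|\mathring A|^2\,d\Sigma ,
\]
where $\mathring A$ is the trace-free part of the second fundamental form. It depends only on the conformal class of the ambient metric \cite{Wei78}, and its critical points are the Willmore surfaces. In the round $3$--sphere, the conjecture of Willmore \cite{Wil65}, proved by Marques and Neves \cite{MN14}, states that no torus has less energy than the Clifford torus $\Sph^1(1/\sqrt2)\times\Sph^1(1/\sqrt2)$.

\medskip
The Berger sphere $\berger$, $\tau>0$, is obtained from the round sphere by multiplying the length of the Hopf fibres by $\tau$. We write $\W_\tau$ for its Willmore energy and $\Sigma_\tau$ for the Clifford torus regarded as a surface of $\berger$. This torus is Willmore for all $\tau$, and $\W_\tau(\Sigma_\tau)=4\pi^2\tau^3$. It is the simplest Hopf torus, that is, preimage of a closed curve under the Hopf fibration. Extending a construction of Pinkall \cite{Pin85}, Barros \cite{Bar97} identified the Willmore Hopf tori of $\berger$ with the closed elasticae studied by Langer and Singer \cite{LS84}. Wang \cite[Section 3]{Wan11} then asked whether some torus minimizes $\W_\tau$. Willmore spheres in nearly round Berger spheres were found by Carlotto and Mondino \cite{CM14}.

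\medskip
Our starting point is the recent work of Rodrigues \cite{Rod26}, who computed the second variation of $\W_\tau$ at $\Sigma_\tau$. He proved that $\Sigma_\tau$ is stable if and only if $\tau\le1$, and that its index $i_\tau$ is at least $\lfloor\tau^2\rfloor$ for $\tau>1$. Isometries account for two dimensions of the kernel. We call $\tau$ \emph{degenerate} if the nullity exceeds two, and denote by $\D$ the set of degenerate parameters (unlike in \cite{Rod26}, it includes $1$ and $\sqrt2$). The main theorem of \cite{Rod26} concerns tori invariant under the group $K$ generated by the isometries
\[
(z,w)\mapsto(e^{it}z,e^{-it}w),\quad t\in\R,\qquad\text{and}\qquad (z,w)\mapsto(\bar z,\bar w).
\]
Within this class, $\Sigma_\tau$ bifurcates exactly at a sequence $\{\tau_m\}_{m\ge0}\subset\D$, with $\tau_0=\sqrt2$ and $\tau_1=1$, and each $\tau_m$ gives a unique local path of Willmore tori.

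\medskip
We first replace stability by global minimization, in the whole stable range. Two surfaces are \emph{congruent} if they differ by an ambient isometry.

\begin{maintheorem}[Willmore conjecture in Berger spheres]\label{thm:A}
Let $0<\tau<1$, and let $\Sigma$ be a closed connected orientable surface of positive genus immersed in $\Sph^3$. Then
\[
\W_\tau(\Sigma)\ \ge\ \tau^3\,\W_1(\Sigma)\ \ge\ 4\pi^2\tau^3 ,
\]
and $\W_\tau(\Sigma)=4\pi^2\tau^3$ if and only if $\Sigma$ is embedded and congruent to $\Sigma_\tau$ in $\berger$. Consequently, the Clifford torus minimizes $\W_\tau$ among tori if and only if $\tau\le1$.
\end{maintheorem}

This answers Wang's question for $\tau<1$. The second inequality is the theorem of Marques and Neves, and our contribution is the first. It follows from a pointwise estimate, once we add to the integrand a weighted Gauss curvature term whose integral is topological.

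\medskip
Next, we remove the symmetry assumption from the bifurcation theorem of \cite{Rod26}. A torus is \emph{close} to the Clifford torus if it is the normal graph of a function that is small in $C^{4,\alpha}$. A \emph{bifurcation parameter} is a value $\tau_*$ such that, for values of $\tau$ arbitrarily close to $\tau_*$, there are Willmore tori of $\berger$ that are arbitrarily close to $\Sigma_\tau$ and not congruent to it (see Definition~\ref{def:bif}).

\begin{maintheorem}[Bifurcations of the Clifford torus]\label{thm:B}
The set of bifurcation parameters of the Clifford torus is exactly $\D$. Moreover, the following hold for $\tau_*\in\D$.
\begin{enumerate}
\item[$(a)$] If $\tau_*\notin\{\tau_m\}_{m\ge0}$, at least two smooth paths of embedded Willmore tori issue from $\Sigma_{\tau_*}$. Apart from the initial one, these tori are not congruent to Hopf tori. Those on the first path are invariant under a circle of isometries, and those on the second have finite symmetry group.
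\item[$(b)$] If $\tau_*=\tau_m$ with $m\ne1$ and $\tau$ is close to $\tau_m$, the Willmore tori of $\berger$ close to $\Sigma_\tau$ form one congruence class when $\tau\le\tau_m$, and exactly two when $\tau>\tau_m$. The second class is represented on the $m$--th path of \cite{Rod26}.
\item[$(c)$] If $\tau_*=1$ and $\tau$ is close to $1$, the Willmore tori of $\berger$ close to $\Sigma_\tau$ are congruent to it when $\tau\ne1$, and are its conformal images when $\tau=1$.
\end{enumerate}
\end{maintheorem}

For instance, item $(a)$ applies at $\tau_*^2=(4+\sqrt{30})/7$. To our knowledge, it gives the first Willmore tori in non-round Berger spheres with no continuous symmetry. The eigenvalues involved need not be monotone in $\tau$, and one of them could conceivably touch zero without changing sign. We exclude this by an arithmetic argument. Item $(a)$ is in fact the typical case.

\begin{maintheorem}[Growth of the index and of the bifurcation set]\label{thm:C}
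Let $\Lambda=\sqrt7+6\arctan\sqrt7$. As $\tau\to\infty$,
\[
i_\tau=(\Lambda+o(1))\,\tau^3,\qquad \#\big(\D\cap(0,\tau]\big)\ge\Big(\frac\Lambda4-o(1)\Big)\tau^3,\qquad \#\{m:\tau_m\le\tau\}=O(\tau^2).
\]
\end{maintheorem}

Local bifurcation produces tori only for $\tau$ in unspecified neighbourhoods of the degenerate parameters. Our last result applies to all non-round Berger spheres.

\begin{maintheorem}[Willmore tori in every Berger sphere]\label{thm:D}
For every $\tau\ne1$, the sphere $\berger$ contains infinitely many pairwise non-congruent embedded $K$--invariant Willmore tori, none of which is congruent to a Hopf torus.
\end{maintheorem}

The restriction to fixed-point subspaces in the proof of Theorem~\ref{thm:B} is a standard device of equivariant bifurcation theory \cite{GSS88}, also used in \cite{Rod26}. For bifurcations of Clifford tori and hypersurfaces as minimal or constant mean curvature submanifolds, see \cite{LLP14,BP23,Sif26}. The tori in Theorem~\ref{thm:D} are analogues of the embedded round examples of \cite{Pin85}.

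\medskip
Section~\ref{sec:conv} sets up the notation. Theorem~\ref{thm:A} is proved in Section~\ref{sec:comp}. Section~\ref{sec:spec} studies the spectrum of the Clifford torus and proves Theorem~\ref{thm:C}. Theorems~\ref{thm:B} and~\ref{thm:D} are proved in Sections~\ref{sec:bif} and~\ref{sec:every}, and Section~\ref{sec:final} lists what remains open. Appendix~\ref{app:A} states the two main external results that we use, and Appendix~\ref{app:B} contains the proofs of three computational lemmas.

\section{Conventions and notations}\label{sec:conv}

Let $\ip{\cdot}{\cdot}=g_1$ be the round metric of $\Sph^3\subset\C^2$, with connection $\nabla$, and let $V(z,w)=(iz,iw)$. We orient $\Sph^3$ so that $\nabla_XV=X\wedge V$, where $\wedge$ is the round vector product. The Berger metric and its connection are
\begin{align}
g_\tau(X,Y)&=\ip XY+(\tau^2-1)\ip XV\ip YV,\notag\\
\nabla^\tau_XY&=\nabla_XY+(\tau^2-1)\big(\ip XV\,Y\wedge V+\ip YV\,X\wedge V\big).\label{eq:conn}
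\end{align}
For a surface with unit normal $N$, the shape operator $S$ is the covariant derivative of $N$, the second fundamental form is denoted by $A$, and $H=\operatorname{tr}S$. Let $\xi=V/\tau$, and let $C$ be the $g_\tau$--product of $\xi$ with the $g_\tau$--unit normal. The tangent planes have sectional curvature $\tau^2+4(1-\tau^2)C^2$; see \cite[Section 4]{Rod26} for these facts. By the Gauss equation and Gauss--Bonnet,
\begin{equation}\label{eq:gauss}
\W_\tau(\Sigma)=\int_\Sigma\Big(\frac{H^2}2+2\tau^2+8(1-\tau^2)C^2\Big)d\Sigma-4\pi\chi(\Sigma).
\end{equation}

The maps
\[
R_{\mu,\nu}(z,w)=(e^{i\mu}z,e^{i\nu}w),\qquad \conj(z,w)=(\bar z,\bar w),\qquad \swap(z,w)=(w,z)
\]
generate a group $\Gamma$ of isometries of $\berger$ preserving the Clifford torus. For $\tau\ne1$, the full isometry group is generated by $U(2)$ and $\conj$. It preserves $V$ up to sign, so a surface congruent to a Hopf torus is itself tangent to $V$.

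We use the coordinates
\[
(r,\theta,\varphi)\mapsto\big(\cos(\tfrac\pi4+\tfrac r2)e^{i\theta},\ \sin(\tfrac\pi4+\tfrac r2)e^{i\varphi}\big),\qquad |r|<\tfrac\pi2,\quad(\theta,\varphi)\in\T^2=\R^2/(2\pi\Z)^2,
\]
and put $\sigma=\theta+\varphi$, $\psi=\theta-\varphi$. Then $V=2\partial_\sigma$ and
\begin{equation}\label{eq:metric}
4g_\tau=dr^2+\cos^2r\,d\psi^2+\tau^2(d\sigma-\sin r\,d\psi)^2.
\end{equation}
The Clifford torus is $\{r=0\}$, and the normal graph of $f\colon\T^2\to\R$ is $X_f=\{r=2f(\theta,\varphi)\}$, for every $\tau$. Throughout, $u=\tau^2$.

\section{Comparison with the round Willmore energy}\label{sec:comp}

Let $\Sigma$ be a closed connected oriented surface of genus $\gamma$ immersed in $\Sph^3$. In this section, $N$, $S$, $A$, $d\Sigma$ and the Gauss curvature $K_\Sigma$ refer to the \emph{round} metric, and a superscript $\tau$ refers to $g_\tau$. Let $|\Sigma|_\tau$ be the area with respect to $g_\tau$, and set
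\[
c=\ip NV,\qquad \omega=\omega(c)=\sqrt{\tau^2+(1-\tau^2)c^2},\qquad v=1/\omega .
\]
At a given point, choose a positive round orthonormal basis $(e_1,e_2,N)$ with $V=\sqrt{1-c^2}\,e_1+cN$, and write
\[
A(e_1,e_1)=x,\qquad A(e_2,e_2)=y,\qquad A(e_1,e_2)=1+b.
\]
Then $K_\Sigma=1+\det S=xy-b^2-2b$.

\begin{lemma}\label{lem:density}
We have $d\Sigma^\tau=\omega\,d\Sigma$ and
\[
\frac{\omega}{2\tau^2}\,|\mathring A^\tau|^2=\frac v4\,(v^2x-y)^2+\omega\,(1+v^2b)^2 .
\]
\end{lemma}

\begin{proof}
The basis $(ve_1,e_2)$ is $g_\tau$--orthonormal, which gives the area element. The covector $\ip N\cdot$ has squared $g_\tau$--norm $1-c^2+c^2/\tau^2=\omega^2/\tau^2$. Hence \eqref{eq:conn} gives, for tangent $X$ and $Y$,
\[
A^\tau(X,Y)=\tau v\Big(A(X,Y)-(\tau^2-1)\big(\ip XV\ip{Y\wedge V}N+\ip YV\ip{X\wedge V}N\big)\Big).
\]
Now $\ip{e_1\wedge V}N=0$, $\ip{e_2\wedge V}N=-\sqrt{1-c^2}$ and $(\tau^2-1)(1-c^2)=\omega^2-1$. The matrix of $A^\tau$ in the basis $(ve_1,e_2)$ is therefore
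\[
\tau\begin{pmatrix}v^3x&1+v^2b\\ 1+v^2b&vy\end{pmatrix},
\]
and the formula follows.
\end{proof}

The next lemma is a consequence of the classical description of the Gauss map of a surface in the Lie group $\Sph^3$.

\begin{lemma}\label{lem:degree}
For every continuous function $\phi\colon[-1,1]\to\R$,
\[
\int_\Sigma\phi(c)K_\Sigma\,d\Sigma=2\pi(1-\gamma)\int_{-1}^1\phi(t)\,dt .
\]
\end{lemma}

\begin{proof}
Regard $\Sph^3$ as the unit quaternions. Left multiplication by $\mathbf i,\mathbf j,\mathbf k$ defines an orthonormal frame $V_1=V,V_2,V_3$ with $\nabla_XV_j=X\wedge V_j$. Let $G\colon\Sigma\to\Sph^2$ have components $G_j=\ip N{V_j}$, so that $G_1=c$. Then
\[
dG_j(X)=\ip{SX}{V_j}+\ip N{X\wedge V_j}=\ip{SX+N\wedge X}{V_j}.
\]
Since $S$ is symmetric and $X\mapsto N\wedge X$ is a rotation by $\pi/2$, the Jacobian of $G$ is $\det S+1=K_\Sigma$, for the orientation of $\Sph^2$ induced by the frame. By Gauss--Bonnet, $\deg G=1-\gamma$. The integral in the statement is thus $1-\gamma$ times the integral over $\Sph^2$ of $\phi$ evaluated at the first coordinate, and the latter integral equals $2\pi\int_{-1}^1\phi$.
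\end{proof}

\begin{theorem}\label{thm:comparison}
For $0<\tau\le1$,
\[
\W_\tau(\Sigma)\ \ge\ \tau^3\W_1(\Sigma)+2\tau^2\big(|\Sigma|_\tau-\tau|\Sigma|_1\big)+4\pi(\gamma-1)\tau^2\int_{-1}^1\Big(\frac1{\omega(t)}-\tau\Big)dt .
\]
\end{theorem}

\begin{proof}
We have $\frac12|\mathring A|^2=\frac14(x-y)^2+(1+b)^2$. Expanding Lemma~\ref{lem:density} yields
\begin{equation}\label{eq:identity}
\frac{\omega}{2\tau^2}|\mathring A^\tau|^2-\frac\tau2|\mathring A|^2+(v-\tau)K_\Sigma
=\frac14B(x,y)+(v^3-v)b^2+(\omega-\tau),
\end{equation}
where
\[
B(x,y)=(v^5-\tau)x^2-2(v^3-2v+\tau)xy+(v-\tau)y^2 .
\]
The weight $v-\tau$ has been chosen to cancel the terms linear in $b$. Since $\tau\le\omega\le1$, we have $1\le v\le1/\tau$. So $v^3-v\ge0$ and the diagonal coefficients of $B$ are nonnegative. Its determinant is
\begin{equation}\label{eq:det}
(v^5-\tau)(v-\tau)-(v^3-2v+\tau)^2=v(v^2-1)\big(4v-\tau v^2-3\tau\big),
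\end{equation}
which is nonnegative because $\tau v^2\le v$ and $\tau\le v$. Hence $B\ge0$, and the left-hand side of \eqref{eq:identity} is at least $\omega-\tau$. Integrate against $2\tau^2d\Sigma$ and apply Lemma~\ref{lem:degree} with $\phi=1/\omega-\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $\gamma\ge1$, the last two terms in Theorem~\ref{thm:comparison} are nonnegative, as $\tau\le\omega\le1$. This is the first inequality. By \eqref{eq:gauss} and Theorem~\ref{thm:MN},
\[
\W_1(\Sigma)=2\int_\Sigma\Big(1+\frac{H^2}4\Big)d\Sigma+8\pi(\gamma-1)\ge4\pi^2 .
\]

Suppose that $\tau<1$ and $\W_\tau(\Sigma)=4\pi^2\tau^3$. Then the right-hand side of \eqref{eq:identity} vanishes identically. In particular $\omega\equiv\tau$, that is, $c\equiv0$, so $\Sigma$ covers a Hopf torus. As $v=1/\tau$, the determinant \eqref{eq:det} is positive, and so $y\equiv0$. Up to sign, $y$ is the geodesic curvature of the base curve, which is therefore a great circle. Since $U(2)$ acts transitively on the great circles of the base, $\Sigma$ covers a torus congruent to $\Sigma_\tau$. The value of the energy forces the covering to have degree one.

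Finally, $\Sigma_\tau$ is unstable for $\tau>1$ by \cite[Theorem A]{Rod26}, so it is not a minimizer.
\end{proof}

\section{The spectrum of the Clifford torus}\label{sec:spec}

We recall the second variation found in \cite[Section 5]{Rod26}, in a form suited to arithmetic. A \emph{mode} is a pair $(p,q)\in\Z^2$ with $p\equiv q \pmod 2$. The functions $e_{p,q}=e^{i(p\sigma+q\psi)/2}$ form the Fourier basis of $\T^2$. We write
\[
s=q^2-4,\qquad x=p^2/u .
\]
On $\Sigma_\tau$ we have $H=C=0$, and the Jacobi operator is $J=\Delta+4$. Under a variation with normal speed $f$, the derivatives of $H$ and $C$ are $-Jf$ and $-\xi f$. By \eqref{eq:gauss}, the second variation of $\W_\tau$ is
\[
\int_{\Sigma_\tau}\big((Jf)^2-2u\,fJf+16(1-u)(\xi f)^2\big)\,d\Sigma=\int_{\Sigma_\tau}fL_\tau f\,d\Sigma,
\]
where $L_\tau=J^2-2uJ-16(1-u)\xi^2$. By \eqref{eq:metric}, $-Je_{p,q}=(x+s)e_{p,q}$ and $-\xi^2e_{p,q}=xe_{p,q}$. Thus $L_\tau e_{p,q}=\lambda_{p,q}(\tau)e_{p,q}$, with
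\begin{equation}\label{eq:lambda}
\lambda_{p,q}(\tau)=(x+s)^2+16x+2u(s-7x).
\end{equation}
We shall also use the two polynomial forms
\begin{align}
u^2\lambda_{p,q}&=2s\,u^3+(s^2-14p^2)u^2+2p^2(s+8)u+p^4,\label{eq:cubicu}\\
x\lambda_{p,q}&=Q_{p,q}(x):=x(x+s)^2+16x^2+2p^2(s-7x).\label{eq:cubicx}
\end{align}

The eigenvalues $\lambda_{0,\pm2}$ vanish identically, and correspond to $\NN_0=\operatorname{span}\{\cos\psi,\sin\psi\}$. We call a mode $(p,q)\ne(0,\pm2)$ \emph{critical at $\tau$} if $\lambda_{p,q}(\tau)=0$. There are finitely many of them at each $\tau$, and $\D$ is the set of parameters with at least one. The parameter $\tau_m$ is the unique zero of $\lambda_{2m,0}$. Since $\lambda_{0,q}=s(s+2u)$, the only mode with $p=0$ that is ever critical is $(0,0)$, at $\tau_0=\sqrt2$. As shown in \cite[Theorem A]{Rod26}, there is no critical mode for $\tau<1$. The critical modes at $\tau=1$ are $(\pm1,\pm1)$ and $(\pm2,0)$, and $(0,0)$ is the only one at $\tau=\sqrt2$.

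\medskip
The next two lemmas are proved in Appendix~\ref{app:B}.

\begin{lemma}[Transversality]\label{lem:trans}
If $(p,q)$ is critical at $\tau$, then $\lambda_{p,q}'(\tau)\ne0$. If $|q|\le2$, this derivative is negative.
\end{lemma}

\begin{lemma}[Non-resonance]\label{lem:res}
Let $(p,q)$ be a mode with $p\ne0$.
\begin{enumerate}
\item[$(i)$] If $(p,q)$ is critical at $\tau\notin\{1,\sqrt2\}$, then $\lambda_{kp,kq}(\tau)\ne0$ for all integers $k\ge0$, $k\ne1$.
\item[$(ii)$] If $|q|\ne2$, $Q_{p,q}$ is irreducible over $\Q$, and $(p,q)$ is critical at $\tau$, then the critical modes at $\tau$ are exactly $(\pm p,\pm q)$.
\item[$(iii)$] The polynomial $Q_{2m,0}$ is irreducible for every $m\ge2$.
\item[$(iv)$] For each $\varepsilon>0$ and each $q$ with $|q|\ne2$, the polynomial $Q_{p,q}$ is reducible for at most $O_\varepsilon\big((1+|q|)^\varepsilon\big)$ values of $p$.
\end{enumerate}
\end{lemma}

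\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $a=q/(2\tau)$, $b=p/(2\tau^2)$ and $k^2=a^2+b^2$. The points $(a,b)$ form a lattice of covolume $1/(2\tau^3)$ whose mesh tends to zero, and
\[
\frac{\lambda_{p,q}(\tau)}{16\tau^4}=(k^2-\tau^{-2})^2+\tfrac12(k^2-\tau^{-2})-4(1-\tau^{-2})b^2 .
\]
For $\tau\ge1$, the right-hand side is positive outside a fixed disc. It converges locally uniformly to $k^4+\frac12k^2-4b^2$, whose zero set has measure zero. In polar coordinates, the region where the limit is negative has area
\[
\frac12\int_0^{2\pi}\big(4\cos^2\vartheta-\tfrac12\big)_+\,d\vartheta=3\arctan\sqrt7+\frac{\sqrt7}2=\frac\Lambda2 .
\]
The index is the number of modes with $\lambda_{p,q}(\tau)<0$, so $i_\tau=(\Lambda+o(1))\tau^3$. Moreover, $\lambda_{p,q}(\tau)\le0$ implies $p=O(\tau^2)$ and $q=O(\tau)$. As $\lambda_{2m,0}$ is decreasing, this gives the bound on $\#\{m:\tau_m\le\tau\}$.

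By symmetry, $(\Lambda/4+o(1))\tau^3$ modes with $p,q>0$ satisfy $\lambda_{p,q}(\tau)<0$. Each of these eigenvalues tends to $+\infty$ at $0$, and so has a zero in $(0,\tau)$. Discard the $O(\tau^2)$ modes with $q=2$, and those with $Q_{p,q}$ reducible, of which there are $O(\tau^{1+\varepsilon})$ by Lemma~\ref{lem:res}$(iv)$. By Lemma~\ref{lem:res}$(ii)$, no two of the remaining eigenvalues have a common zero.
\end{proof}

\section{Bifurcations of the Clifford torus}\label{sec:bif}

Fix $\alpha\in(0,1)$. For $f$ in a small neighbourhood $U$ of $0\in C^{4,\alpha}(\T^2)$, define $\PP(\tau,f)$ by
\[
\frac d{dt}\Big|_{t=0}\W_\tau(X_{f+th})=\frac\tau2\int_{\T^2}\PP(\tau,f)\,h\,d\theta\,d\varphi\qquad\text{for all }h.
\]
It is a smooth function of $\tau$ and of the derivatives of $f$ up to order four, so $\PP\colon(0,\infty)\times U\to C^{0,\alpha}(\T^2)$ is a smooth map. It vanishes exactly when $X_f$ is Willmore in $\berger$, in which case $f$ is smooth by elliptic regularity. Also, $\PP(\tau,0)=0$ and $D_f\PP(\tau,0)=L_\tau$.

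The group $\Gamma$ acts on graphs, hence on functions: $R_{\mu,\nu}$ acts by translation, while $\conj$ and $\swap$ send $f$ to $f(-\theta,-\varphi)$ and $-f(\varphi,\theta)$. This action is linear, $L^2$--orthogonal and preserves the energy. Thus $\PP$ is equivariant, and for each closed subgroup $G\subset\Gamma$ it restricts to a map between the spaces $C^{4,\alpha}_G$ and $C^{0,\alpha}_G$ of $G$--invariant functions. Since $L_\tau$ is elliptic and symmetric, $L_\tau\colon C^{4,\alpha}_G\to C^{0,\alpha}_G$ is Fredholm, and its image is the $L^2$--orthogonal complement of its kernel.

\begin{definition}\label{def:bif}
We call $\tau_*$ a \emph{bifurcation parameter} if every neighbourhood of $(\tau_*,0)$ in $(0,\infty)\times C^{4,\alpha}(\T^2)$ contains a zero $(\tau,f)$ of $\PP$ such that $X_f$ is not congruent to $\Sigma_\tau$ in $\berger$.
\end{definition}

Write $\mathfrak u(2)=\mathfrak t\oplus\mathfrak m$ for the splitting into diagonal and off-diagonal matrices, viewed as Killing fields. Elements of $\mathfrak t$ are constant combinations of $\partial_\theta$ and $\partial_\varphi$. Differentiating $|w|^2-|z|^2=\sin r$ shows that
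\begin{equation}\label{eq:killing}
\mathfrak m\to\NN_0,\qquad Z\mapsto Z(r)|_{r=0},
\end{equation}
is an isomorphism.

\begin{proposition}\label{prop:paths}
Let $\tau_*\in\D\setminus\{1,\sqrt2\}$, and let $(p,q)$ be critical at $\tau_*$.
\begin{enumerate}
\item[$(i)$] There is a smooth path $t\mapsto(\tau(t),f(t))$ of zeros of $\PP$ through $(\tau_*,0)$ with
\[
f'(0)=\phi_1:=\cos\frac{p\sigma+q\psi}2 .
\]
Each $f(t)$ is invariant under the group $G_1$ generated by $\conj$ and the rotations $R_{\mu,\nu}$ that fix $e_{p,q}$. All $G_1$--invariant zeros near $(\tau_*,0)$ with $f\ne0$ lie on this path.
\item[$(ii)$] Suppose that $p,q>0$ and that $pq$ is maximal among the critical modes at $\tau_*$. Then there is a second smooth path of zeros through $(\tau_*,0)$, with
\[
f'(0)=\phi_2:=\sin\frac{p\sigma}2\,\sin\frac{q\psi}2 ,
\]
along which $X_{f(t)}$ has finite symmetry group for small $t\ne0$.
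\end{enumerate}
On both paths, $X_{f(t)}$ is not congruent to a Hopf torus for small $t\neq0$.
\end{proposition}

\begin{proof}
Note that $p\ne0$, since $\tau_*\ne\sqrt2$.

$(i)$ The $G_1$--invariant functions are the Fourier series in $\cos\big(k(p\sigma+q\psi)/2\big)$, $k\ge0$. By Lemma~\ref{lem:res}$(i)$, the kernel of $L_{\tau_*}$ on this space is $\R\phi_1$. By Lemma~\ref{lem:trans}, the function $\partial_\tau L_\tau\phi_1|_{\tau_*}=\lambda'_{p,q}(\tau_*)\phi_1$ is not in the image. Theorem~\ref{thm:CR} now gives the path and its uniqueness.

$(ii)$ Let $G_2$ be generated by $\conj$, $\swap$ and the rotations that fix both $e_{p,q}$ and $e_{p,-q}$. A $G_2$--invariant function only involves modes in the lattice generated by $(p,q)$ and $(p,-q)$. It is even under $(\sigma,\psi)\mapsto(-\sigma,-\psi)$ and odd under $\psi\mapsto-\psi$. These functions are thus the Fourier series in
\[
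\sin\frac{jp\sigma}2\,\sin\frac{kq\psi}2,\qquad j,k\ge1,\quad j\equiv k\pmod 2,
\]
which are eigenfunctions with eigenvalues $\lambda_{jp,kq}$. By the maximality of $pq$, the kernel of $L_{\tau_*}$ on this space is $\R\phi_2$. We conclude as before that the path exists.

\begin{claim}
For small $t\ne0$, no nonzero element of $\mathfrak u(2)$ is tangent to $X_{f(t)}$.
\end{claim}

Indeed, write $f=f(t)$ and suppose that $Y+Z\in\mathfrak t\oplus\mathfrak m$ is tangent to $X_f$. Then $Z(r-2f)=2Yf$ along the graph, and so
\[
Z(r)|_{r=0}=2Yf+O(|t|\,|Z|)
\]
uniformly on $\T^2$. The function $Yf$ is orthogonal to $\NN_0$, because $f$ contains no mode with first entry zero. Projecting onto $\NN_0$ and using \eqref{eq:killing}, we get $|Z|=O(|t|\,|Z|)$, whence $Z=0$. Thus $Yf=0$. But $f=t\phi_2+O(t^2)$ has nonzero Fourier coefficients at the linearly independent modes $(p,q)$ and $(p,-q)$, so $Y=0$. This proves the claim.

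For small $t$ we have $\tau(t)\ne1$. By the claim, the symmetry group of $X_{f(t)}$ is then a compact Lie group of dimension zero. Finally, on both paths $\partial_\sigma f(t)\not\equiv0$ for small $t\neq0$, so $X_{f(t)}$ is not tangent to $V$.
\end{proof}

For the mode $(2m,0)$, the group $G_1$ contains $K$. By the uniqueness in the main theorem of \cite{Rod26}, the path in $(i)$ is then the $m$--th path of that paper. Its direction is given by the following lemma, proved in Appendix~\ref{app:B}.

\begin{lemma}\label{lem:pitch}
For $m\ge2$, the path of Proposition~\ref{prop:paths}$(i)$ for the mode $(2m,0)$ satisfies $\tau'(0)=0$ and $\tau''(0)>0$.
\end{lemma}

We turn to uniqueness, for which we combine a slice for the isometry group (compare \cite{BPS15}) with a Lyapunov--Schmidt reduction. Fix $\tau_*>0$. Write $\ker L_{\tau_*}=\NN_0\oplus\NN$ orthogonally, and let $\RR$ be the orthogonal complement of this kernel. These three spaces are invariant under $\Gamma$ and under every $L_\tau$. Let $\Pi_\NN$ and $\Pi_\RR$ be the orthogonal projections. By the implicit function theorem, the solutions $(\tau,\phi,\zeta)\in\R\times\NN\times\RR$ of
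\begin{equation}\label{eq:LS}
\Pi_\RR\PP(\tau,\phi+\zeta)=0
\end{equation}
near $(\tau_*,0,0)$ form the graph of a smooth map $\zeta=\zeta(\tau,\phi)$ with values in $C^{4,\alpha}$. By uniqueness, this map is $\Gamma$--equivariant and $\zeta(\tau,0)=0$.

\begin{lemma}\label{lem:slice}
If $(\tau,f)$ is a zero of $\PP$ close to $(\tau_*,0)$, then an element of $U(2)$ maps $X_f$ to $X_{\phi+\zeta(\tau,\phi)}$ for some small $\phi\in\NN$.
\end{lemma}

\begin{proof}
For small $Z\in\mathfrak m$ and $f$, the surface $\exp(Z)X_f$ is the graph of a function $f_Z$ with $\|f_Z\|_{C^{4,\alpha}}=O(|Z|+\|f\|_{C^{4,\alpha}})$. The map $(Z,f)\mapsto f_Z$ is of class $C^1$ from $\mathfrak m\times C^{4,\alpha}$ to $C^0$, and hence so is its projection to $\NN_0$. By \eqref{eq:killing}, the derivative of this projection with respect to $Z$ is invertible at $(0,0)$. So there is $Z=Z(f)$, tending to $0$ with $f$, such that $f_Z\in\NN\oplus\RR$. Since $\PP(\tau,f_Z)=0$, the function $f_Z$ solves \eqref{eq:LS}.
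\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $\tau_*\notin\D$, then $\NN=0$, and Lemma~\ref{lem:slice} shows that $\tau_*$ is not a bifurcation parameter. The converse will follow from the three cases below.

\medskip
$(a)$ If $\tau_*\in\D\setminus\{\tau_m\}_{m\ge0}$, every critical mode has $pq\ne0$. Since $\lambda_{p,q}$ is even in $p$ and in $q$, we can choose one with $p,q>0$ and $pq$ maximal. Apply both parts of Proposition~\ref{prop:paths}, noting that $G_1$ contains a circle.

\medskip
$(b)$ Let $m\ge2$. By Lemma~\ref{lem:res}$(ii)$ and $(iii)$, $\NN=\operatorname{span}\{\cos m\sigma,\sin m\sigma\}$. By Lemma~\ref{lem:slice}, followed by a rotation, every Willmore torus close to the Clifford torus is congruent to the graph of $\phi+\zeta(\tau,\phi)$, where $\phi$ is a multiple of $\cos m\sigma$. This function is $G_1$--invariant, because $\zeta$ is equivariant. It is therefore zero or lies on the path of Proposition~\ref{prop:paths}$(i)$. By Lemma~\ref{lem:pitch}, that path has no point with $t\ne0$ and $\tau(t)\le\tau_m$. For $\tau$ slightly larger than $\tau_m$ it has exactly two, with opposite signs of $t$. The translation $\sigma\mapsto\sigma+\pi/m$ preserves the $G_1$--invariant zeros of $\PP$ and reverses the coefficient of $\cos m\sigma$, so it exchanges these two tori. They are not congruent to $\Sigma_\tau$, which is a Hopf torus.

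For $m=0$, the space $\NN$ consists of the constants, so $\phi+\zeta(\tau,\phi)$ is constant by equivariance. The torus $\{r=\text{const}\}$ has energy
\[
4\pi^2\tau\big(\sec r+(u-1)\cos r\big),
\]
and it is Willmore exactly when $r$ is a critical point of this function. Besides $r=0$, the critical points are the solutions of $(u-1)\cos^2r=1$, and these are nonzero precisely when $u>2$. They give two non-minimal tori exchanged by $\swap$, which form the path at $\tau_0$ in \cite{Rod26}.

\medskip
$(c)$ The kernel of $L_1$ is spanned by the sines and cosines of $\theta$, $\varphi$ and $\theta\pm\varphi$. These are the normal components of the conformal vector fields of the round sphere, as observed by Weiner \cite{Wei78}. Hence there is an $8$--parameter family of conformal images of the Clifford torus whose graph functions project diffeomorphically onto a neighbourhood of $0$ in $\ker L_1$. It follows that $X_{\phi+\zeta(1,\phi)}$ is such an image for every small $\phi\in\NN$. Together with Lemma~\ref{lem:slice}, this proves the assertion for $\tau=1$. Since $J\cos\theta\ne0$, some of these images are not minimal, and so $1$ is a bifurcation parameter.

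The map $\Phi(\tau,\phi)=\Pi_\NN\PP(\tau,\phi+\zeta(\tau,\phi))$ therefore vanishes for $\tau=1$, and we can write $\Phi=(\tau-1)\Psi$ with $\Psi$ smooth and $\Psi(\tau,0)=0$. As $L_\tau$ preserves $\NN$ and $\RR$, we have $D_\phi\Phi(\tau,0)=L_\tau|_\NN$. Thus $D_\phi\Psi(1,0)=\partial_\tau L_\tau|_{\tau=1}$ on $\NN$, which is invertible by Lemma~\ref{lem:trans}. Near $(1,0)$, then, $\Psi$ vanishes only for $\phi=0$, and Lemma~\ref{lem:slice} gives the assertion for $\tau\ne1$.
\end{proof}

\section{Willmore tori in every Berger sphere}\label{sec:every}

We use the reduction of invariant Willmore tori to elastic curves, as in \cite{Pin85,Bar97,BFG14}, for a circle action other than the Hopf action. The group $\{R_{t,-t}\}$ acts freely on $\Sph^3$, with generator $X$. In the conformal metric $\hat g=g_\tau/g_\tau(X,X)$, the field $X$ is Killing and has unit length. Its orbits are thus geodesics of length $2\pi$, and $\hat\nabla X$ acts on $X^\perp$ as a multiple $\Omega$ of a rotation by $\pi/2$. The function $E=2\Omega^2$ descends to the quotient surface $M$.

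Let $\beta$ be a closed curve in $M$, with unit normal $\nu$ and geodesic curvature $\kappa$. In the frame formed by the horizontal lift of $\beta'$ and $X$, the second fundamental form of its preimage has diagonal entries $\pm\kappa$ and $0$, and off-diagonal entry $\pm\Omega$. By conformal invariance, the preimage has energy
\[
2\pi\int_\beta\Big(\frac{\kappa^2}2+E\Big)ds .
\]
The Euler--Lagrange expression of an invariant torus is an invariant function, so it vanishes as soon as the torus is critical for invariant variations. Hence the preimage is Willmore if and only if
\begin{equation}\label{eq:elastica}
\kappa''+\tfrac12\kappa^3+(K_M-E)\kappa+\partial_\nu E=0,
\end{equation}
where $K_M$ is the Gauss curvature of $M$.

Near the image of the Clifford torus, $(r,\sigma)$ are coordinates on $M$. The group $\Gamma$ induces the isometries $\sigma\mapsto\pm\sigma+\text{const}$ and $r\mapsto-r$, which preserve $E$. So the metric can be written as $dy^2+h(y)^2dx^2$, where $x\in\R/\ell\Z$ is proportional to $\sigma$, $h(0)=1$, and $h$ and $E$ are even functions of $y$.

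\begin{proof}[Proof of Theorem~\ref{thm:D}]
Lift to the universal cover of this strip and dilate by $1/\delta$. The metric becomes $dy^2+h(\delta y)^2dx^2$ and the potential becomes $\delta^2E(\delta y)$. Together with the Frenet equations, \eqref{eq:elastica} is then an ordinary differential equation depending smoothly on $\delta$ near $0$. Consider the solution that starts at $(0,y_0)$ in the direction of $\partial_x$, with $\kappa=-k<0$ and $\kappa'=0$.

For $\delta=0$, this is Euler's rectangular elastica in the plane, and $4\kappa'^2+\kappa^4=k^4$. The curvature increases up to a first zero, which is simple, and by then the tangent has turned through the angle
\[
\int_0^k\frac{2\kappa\,d\kappa}{\sqrt{k^4-\kappa^4}}=\frac\pi2 .
\]
By scaling, this zero occurs at the point $(a/k,\,y_0-b/k)$, where $a,b>0$ are absolute constants. This point depends locally diffeomorphically on $(k,y_0)$, and equals $(1,0)$ for $(k,y_0)=(a,b/a)$. By the implicit function theorem, for all small $\delta$ there are nearby values of $(k,y_0)$ for which the first zero of $\kappa$ occurs at $(1,0)$.

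By uniqueness for the initial value problem, the resulting curve is invariant, with reversed parameter, under $(x,y)\mapsto(-x,y)$ and under $(x,y)\mapsto(2-x,-y)$. It is therefore periodic under $x\mapsto x+4$, and defines a closed curve in $(\R/4\Z)\times\R$ that depends smoothly on $\delta$. For $\delta=0$ this curve is embedded, as $x$ is strictly increasing along it. So it is embedded for small $\delta$.

Take $\delta=\ell/(4m)$, with $m$ a large integer, and undo the dilation. We obtain a simple closed solution of \eqref{eq:elastica} in $M$, made of $m$ periods and symmetric under $\sigma\mapsto-\sigma$. Its preimage $Y_m$ is an embedded $K$--invariant Willmore torus. The curve is not of the form $\{r=\text{const}\}$, so $Y_m$ is not tangent to $V=2\partial_\sigma$, and it is not congruent to a Hopf torus when $\tau\ne1$. Finally,
\[
\W_\tau(Y_m)=2\pi m\,\delta^{-1}(\mathcal E+o(1)),
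\]
where $\mathcal E>0$ is the value of $\int\kappa^2/2$ on one period of the planar curve. The energies tend to infinity, so infinitely many of the $Y_m$ are pairwise non-congruent.
\end{proof}

\section{Final remarks}\label{sec:final}

The inequality $\W_\tau\ge\tau^3\W_1$ transfers any round lower bound in positive genus to $\berger$, $\tau<1$. For example, by Theorem~\ref{thm:MN}, an immersed torus with $\W_\tau<16\pi\tau^3$ is embedded. The assumption on the genus is needed in Theorem~\ref{thm:A}, since small spheres have arbitrarily small energy.

\medskip
The tori $Y_m$ converge to the Clifford torus in the Hausdorff distance, but not in $C^1$. Thus closeness in Theorem~\ref{thm:B} cannot be weakened to containment in a thin tubular neighbourhood.

\medskip
Several questions are not settled here. For $\tau>1$, we do not know whether a minimizing torus exists. At the parameters in Theorem~\ref{thm:B}$(a)$, we do not claim that the paths of Proposition~\ref{prop:paths} exhaust the nearby Willmore tori. All our paths are local, and it would be interesting to know whether the $m$--th path of \cite{Rod26} continues to the tori $Y_m$.

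\appendix

\section{Auxiliary results}\label{app:A}

\begin{theorem}[Marques--Neves {\cite[Theorem A]{MN14}}, Li--Yau \cite{LY82}]\label{thm:MN}
Let $\Sigma$ be a closed connected orientable surface of positive genus immersed in the round unit sphere $\Sph^3$. Then $\int_\Sigma(1+H^2/4)\,d\Sigma\ge2\pi^2$. If $\Sigma$ is not embedded, this integral is at least $8\pi$.
\end{theorem}

\begin{theorem}[Crandall--Rabinowitz \cite{CR71}]\label{thm:CR}
Let $\mathcal X$ and $\mathcal Y$ be Banach spaces, and let $\PP$ be a smooth map from a neighbourhood of $(\tau_*,0)\in\R\times\mathcal X$ to $\mathcal Y$, with $\PP(\tau,0)=0$. Put $L_\tau=D_f\PP(\tau,0)$. Assume that $\ker L_{\tau_*}=\R\phi$ with $\phi\ne0$, and that the image of $L_{\tau_*}$ is closed, has codimension one and does not contain $\partial_\tau L_\tau\phi|_{\tau_*}$. Then, near $(\tau_*,0)$, the zero set of $\PP$ is the union of $\{f=0\}$ and a smooth path $(\tau(t),f(t))$ with $\tau(0)=\tau_*$, $f(0)=0$ and $f'(0)=\phi$.
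\end{theorem}

\section{Proofs of auxiliary lemmas}\label{app:B}

\begin{proof}[Proof of Lemma~\ref{lem:trans}]
Since $ux=p^2$ is constant, \eqref{eq:lambda} gives
\[
u\,\partial_u\lambda_{p,q}=2su-2x(x+s+8).
\]
This is negative when $-4\le s\le0$, unless $s=x=0$. That settles $|q|\le2$.

Suppose that $s>0$ and $\lambda_{p,q}=\partial_u\lambda_{p,q}=0$. Then $p\ne0$, and $x$ is a multiple root of the monic integer cubic $Q_{p,q}$. A multiple root of such a cubic is rational, so $x$ is a positive integer. Substituting $su=x(x+s+8)$ into $s\lambda_{p,q}=0$, we find
\[
(x+s)(s^2+3sx-14x^2)=16x(7x-2s).
\]
Write $x=da$ and $x+s=dn$, with $a$ and $n$ coprime positive integers, and put $D=n^2+an-16a^2$. The equation becomes
\[
dnD=16a(9a-2n).
\]
As $a$ is coprime to $nD$, it divides $d$. So $k=dD/a$ is a positive integer multiple of $D$, and
\[
\frac an=\frac{32+k}{144},\qquad 1296\,D=n^2(560-55k-k^2).
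\]
In particular, $n$ divides $144$ and $k>-32$. If $k\le0$, the second identity gives $D>0$, contradicting the fact that $k$ and $D$ have the same sign. Hence $1\le D\le k$. The second identity now forces $k\le8$, and then $n^2\le1296\cdot8/56<186$. Thus
\[
n\in\{1,2,3,4,6,8,9,12\}\qquad\text{and}\qquad \frac29<\frac an\le\frac5{18}.
\]
The only such reduced fraction is $a/n=1/4$. It gives $k=D=4$, $d=1$ and $s=3$. This is impossible, since $s+4=q^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:res}]
$(i)$ Let $\mu=q^2+p^2/u$. By \eqref{eq:lambda}, $\lambda_{kp,kq}(\tau)$ is a quadratic polynomial in $k^2$, with leading coefficient $\mu^2$ and constant term $16-8u\ne0$. This settles $k=0$. If it vanishes at $1$ and at some $k\ge2$, then $k^2\mu^2=16-8u$. It follows that $u<2$, and $u>1$ because $\tau\in\D\setminus\{1\}$. Since $p\ne0$ and $p\equiv q\pmod2$, we get $\mu>3/2$. But then $k^2\mu^2>9>16-8u$.

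$(ii)$ Here $u=p^2/x$ has degree three over $\Q$, and its minimal polynomial is proportional to \eqref{eq:cubicu}. If $(p',q')$ is also critical at $\tau$, then its polynomial \eqref{eq:cubicu} is a nonzero multiple of that of $(p,q)$. The square of the coefficient of $u$, divided by the product of the leading and constant coefficients, equals $2(s+8)^2/s$. So $(s+8)^2/s=(s'+8)^2/s'$, that is, $s=s'$ or $ss'=64$. The only divisors of $64$ of the form $q^2-4$ are $-4$ and $32$, so $s=s'$. The two polynomials then coincide, and $p'=\pm p$.

$(iii)$ If $Q_{2m,0}$ is reducible, it has an integer root $x$, so that
\[
x(x+4)^2=8m^2(7x+4).
\]
Then $x$ is even and the right-hand side is divisible by $16$, which forces $x=4y$ with $y\in\Z$. The equation becomes $2y(y+1)^2=m^2(7y+1)$. Now $7y+1$ is coprime to $y$, and $49(y+1)^2\equiv36$ modulo $7y+1$. Hence $7y+1$ divides $72$, and $y\in\{-1,0,1,5\}$. These values give $m^2\in\{0,1,10\}$.

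$(iv)$ An integer root of $Q_{p,q}$ satisfies $x\big((x+s)^2+16x\big)=2p^2(7x-s)$. Multiplying by $7^3$ and replacing $7x$ by $s$, we see that $7x-s$ divides $16s^2(4s+7)\ne0$. In particular $7x\ne s$, so $x$ determines $p^2$. The assertion follows from the fact that an integer $n\neq0$ has $O_\varepsilon(|n|^\varepsilon)$ divisors.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pitch}]
We compute the energy of a graph $r=r(\sigma)$ in the metric \eqref{eq:metric}, which is allowed by scale invariance. Put
\[
e=u-1,\qquad \rho^2=1+e\sin^2r,\qquad v=\int_0^r\rho,\qquad R=\cos r,\qquad \ell=\sqrt{R^2+v'^2},
\]
where a prime denotes $\tau^{-1}d/d\sigma$ and $R$ is viewed as a function of $v$. The area element is $\tau\ell\,d\sigma\,d\psi$, and the ambient volume element is $\tau(R/\rho)\,dv\,d\sigma\,d\psi$. The first variation of area gives $HR/\rho=\partial_v\ell-(\partial_{v'}\ell)'$. Thus
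\[
H=-\frac{\rho\,n}{\ell^3},\qquad n=Rv''-R_v(R^2+2v'^2),\qquad\text{and}\qquad C=-\frac{Rv'}{\rho\,\ell}.
\]
By \eqref{eq:gauss}, with the ambient curvature divided by $4$, the energy is $8\pi^2\tau$ times the mean value of
\[
F=\frac{\rho^2n^2}{2\ell^5}+\frac u2\,\ell-\frac{2eR^2v'^2}{\rho^2\ell}.
\]
The Lagrangian $F$ is even in $(v,v',v'')$. We have
\[
\rho^2=1+ev^2+O(v^4),\qquad R=1-\tfrac12v^2+\big(\tfrac e6+\tfrac1{24}\big)v^4+O(v^6),\qquad R^2=1-v^2+\tfrac u3v^4+O(v^6).
\]
Therefore $F=\frac u2+F_2+F_4$ up to terms of order six, where
\begin{align*}
F_2&=\tfrac12(v''+v)^2+\tfrac u4(v'^2-v^2)-2ev'^2,\\
F_4&=\tfrac12(v''+v)^2\big(ev^2+\tfrac52(v^2-v'^2)\big)
+(v''+v)\big(2vv'^2-\tfrac12v^2v''-(\tfrac76+\tfrac{2e}3)v^3\big)\\
&\quad+\tfrac u2\big(\tfrac u6v^4-\tfrac18(v'^2-v^2)^2\big)
+2ev'^2\big(uv^2+\tfrac12(v'^2-v^2)\big).
\end{align*}
Take $v=\cos m\sigma$ and write $m^2/u=1+b$. Then $v''+v=-bv$, and the means of $v^4$, $v^2v'^2$ and $v'^4$ are $3/8$, $(1+b)/8$ and $3(1+b)^2/8$. The mean of $F_2$ is
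\[
\tfrac18\big(b(2b+1)-e(7b+8)\big)=\tfrac1{64}\lambda_{2m,0}(\tau),
\]
and the mean of $F_4$ is $\Theta/128$, where
\[
\Theta=-b(20b^2+19b+4)+e(69b^2+140b+68)+e^2(32b+36).
\]
The function $\lambda_{2m,0}$ is decreasing, and equals $64(1-m^2)<0$ at $\tau=m$. So $\tau_m<m$, and $b>0$ at $\tau_m$. There we also have $e=b(2b+1)/(7b+8)$, and substitution gives
\[
\Theta=\frac{6b\,(b+2)^2(19b^2+32b+12)}{(7b+8)^2}>0 .
\]

Along the path, $v=2t\cos m\sigma+O(t^2)$ in $C^{4,\alpha}$. Let $\epsilon=2t+O(t^2)$ be its Fourier coefficient on $\cos m\sigma$. The derivative of the mean of $F$ in the direction $\cos m\sigma$ vanishes, that is,
\[
\frac{\lambda_{2m,0}(\tau(t))}{32}\,\epsilon+\frac\Theta{32}\,\epsilon^3+o(t^3)=0,
\]
with $\Theta$ evaluated at $\tau_m$. Hence $\lambda_{2m,0}(\tau(t))=-4\Theta t^2+o(t^2)$. Since $\lambda'_{2m,0}(\tau_m)<0$, the lemma follows.
\end{proof}

\end{document}
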